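\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\o{\omega}
\def\<{\langle}
\def\>{\rangle}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\SS{\mathbb{S}}
\def\N{\mathcal{N}}
\def\Span{\mathrm{Span}}

\begin{document}
\title{\bf Wintgen ideal submanifolds of arbitrary codimension, holomorphic curves, and completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A submanifold of a space form is Wintgen ideal if the DDVV inequality is an equality at each of its points. We classify these submanifolds, away from umbilics, in every dimension $m\ge3$ and every codimension. In $\SS^n$ each of them comes locally from a holomorphic curve in $\C^{n-2}$ by a Weierstrass type formula. The curve is subject to no equation, and it is unique up to an explicit finite dimensional group. We also find the exact local obstruction to completeness. At a non-umbilic point, a Wintgen ideal submanifold of $\SS^n$, or a non-minimal one of $\R^n$, has contact of arbitrarily high order with complete Wintgen ideal submanifolds if and only if one M\"obius invariant inequality holds. As a consequence, in all these dimensions and codimensions Euclidean space contains complete bounded Wintgen ideal submanifolds, no piece of which is M\"obius equivalent to a minimal submanifold of a space form.
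\end{abstract}

{\bf MSC(2020):\hspace{2mm} 53C42, 53A31, 53C43, 53C40}

\section{Introduction}

The DDVV inequality bounds the scalar curvature of a submanifold of a space form, at each point, in terms of its mean curvature and its normal scalar curvature. It was conjectured in \cite{DDVV} and proved by Ge and Tang \cite{GT} and by Lu \cite{Lu}. Ge and Tang also determined the second fundamental forms for which equality holds, and we use their description as the definition.

\begin{definition}
A submanifold $M^m$ of codimension $p\ge2$ in a space form is \emph{Wintgen ideal} if at each point there are an orthonormal coframe $\{\theta_i\}$, an orthonormal normal frame $\{n_r\}$ and a number $\mu_0$ such that the trace-free second fundamental form is
\begin{equation}\label{eq-def}
II^\circ=\mu_0\big(2\theta_1\theta_2\,n_1+(\theta_1^2-\theta_2^2)\,n_2\big).
\end{equation}
The point is \emph{umbilic} when $\mu_0=0$.
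\end{definition}

This condition is M\"obius invariant \cite{DT}. The main problem of the subject is to classify such submanifolds for $m\ge3$, both locally and globally; see \cite{MX,DV}. Throughout the paper $m\ge3$, $p\ge2$ and $n=m+p$.

The local problem has been solved in codimension two. Dajczer and Tojeiro \cite{DT} described these submanifolds by Euclidean minimal surfaces. Li, Ma, Wang and Xie \cite{LMWX} showed that they are the envelopes of holomorphic 1-isotropic curves in a complex quadric. In higher codimension, Ma and Xie \cite{MX} proved that the submanifold is foliated by round spheres and that its mean curvature spheres form a harmonic map of a Riemann surface. Reduction theorems and a classification of the M\"obius homogeneous examples followed in \cite{XLMW1,XLMW2}.

The most general result so far is due to Dajczer and Vlachos \cite{DV}. For $m\ge4$ they write a generic Wintgen ideal submanifold as a minimal submanifold of rank two in an auxiliary hypersurface. That minimal submanifold must satisfy further equations, which are not solved there. They also point out that in high codimension a Weierstrass type representation is missing even for the surfaces which describe the minimal examples.

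Less is known globally. There are compact examples of dimension three \cite{DDVV,OPV}, and there are results on complete minimal submanifolds with large nullity \cite{DF,DKSV}. Complete examples of higher dimension are obtained by taking cylinders, or by rotating the complete superminimal surfaces of \cite{Fo}. All of these are locally M\"obius equivalent to minimal submanifolds of space forms.

Our first observation is that the mean curvature spheres lift to a primitive map with respect to an automorphism of order four, and that the remaining condition on this map is algebraic and can be solved. Fix an orthogonal splitting of the Lorentz space
\[
\R^{n+2}_1=V_0\oplus\R^4\oplus W_0 ,
\]
where $V_0$ is Lorentzian of dimension $m$ and $W_0$ is spacelike of dimension $p-2$. Choose $e_1,e_2\in\R^4\otimes\C$ with $\<e_i,e_j\>=0$ and $\<e_i,\bar e_j\>=\delta_{ij}$. Let $a\wedge b$ denote the map $y\mapsto\<a,y\>b-\<b,y\>a$. Given holomorphic germs $u(z)\in V_0\otimes\C$ and $v(z)\in W_0\otimes\C$ at $z=0$, solve the linear equation
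\begin{equation}\label{eq-W}
\Phi_z=\lambda^{-1}\Phi\cdot\big((\bar e_1+z\bar e_2)\wedge u+(ze_1-e_2)\wedge v\big),\qquad \Phi(0)=I .
\end{equation}
Split $\Phi=FB$, where $F$ is real for $|\lambda|=1$ and $B$ is holomorphic for $|\lambda|<1$ (see Lemma~\ref{lem-split}). For $[y]$ in the sphere $\SS_0\cong S^{m-2}$ of lightlike lines of $V_0$, put
\[
\hat x(z,[y])=\big[F(z)|_{\lambda=1}\,y\big]\in\SS^n .
\]

\begin{theorem}\label{thm-local}
For arbitrary $u$ and $v$, the map $\hat x$ is an umbilic-free Wintgen ideal immersion near each point $(0,[y])$ with $\<u(0),y\>\ne0$. Conversely, near any non-umbilic point, every Wintgen ideal submanifold $M^m\to\SS^n$ is M\"obius equivalent to such a map. The triple $(u,v,[y])$ is unique up to the finite dimensional group described in Theorem~\ref{thm-class}.
\end{theorem}

Thus the Wintgen ideal submanifolds of $\SS^n$ depend on exactly $n-2$ free holomorphic functions of one variable, whatever their dimension $m\ge3$ may be.

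Next we ask which of these local pieces can occur in a complete submanifold. At each non-umbilic point the 4-jet of the immersion determines a complex vector $\zeta$, up to conjugation and a unimodular factor. In the representation above, $\zeta=u(0)$ at $z=0$. The function
\[
\delta=|\<\zeta,\zeta\>|-\<\zeta,\bar\zeta\>
\]
is a M\"obius invariant, and its sign gives the answer.

\begin{theorem}\label{thm-complete}
Let $x$ be a Wintgen ideal submanifold of $\SS^n$ or $\R^n$, and let $q$ be a non-umbilic point. In the Euclidean case assume that $x$ is not minimal on any neighborhood of $q$. Then the following are equivalent:

(1) $\delta(q)>0$, or $m=3$ and $\delta(q)<0$.

(2) For every $k$, some complete Wintgen ideal submanifold of the same space has contact of order $k$ with $x$ at $q$.

\noindent When they hold, the submanifolds in (2) can be chosen to converge smoothly to $x$ on a fixed neighborhood of $q$.
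\end{theorem}

The complete submanifolds here are allowed to have umbilic points. The theorem says that completeness imposes one open condition on the 4-jet and no further condition on any jet. In particular, the complete examples cannot be reduced to a short list.

\begin{corollary}\label{cor-bounded}
For all $m\ge3$ and $p\ge2$ there is a complete, bounded Wintgen ideal immersion $\R^2\times S^{m-2}\to\R^{m+p}$ such that no open piece of it lies in a hypersphere or hyperplane, and no open piece is M\"obius equivalent to a minimal submanifold of a space form.
\end{corollary}

In Section~2 we derive the structure equations. Section~3 constructs Wintgen ideal submanifolds from holomorphic data, and Section~4 proves the converse, which completes Theorem~\ref{thm-local}. Section~5 finds the obstruction to completeness, and Section~6 constructs complete examples when it vanishes. In Section~7 we identify the minimal submanifolds among our examples and finish the proofs of Theorem~\ref{thm-complete} and Corollary~\ref{cor-bounded}.

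Two general methods are borrowed. The passage between primitive maps and holomorphic potentials is that of Dorfmeister, Pedit and Wu \cite{DPW}; see also \cite{BP,DMPW}. The idea of gaining length by high frequency perturbations, while the displacements add up only quadratically, comes from work on the Calabi--Yau problem \cite{Jo,Na,AF,ADFL}. We prove the versions that we need.

Some cases are left open. Theorem~\ref{thm-local} does not describe a neighborhood of an umbilic point. In hyperbolic space, Proposition~\ref{prop-obstruction} and Theorem~\ref{thm-construct} decide the analogue of Theorem~\ref{thm-complete} except in one borderline case, explained in Remark~\ref{rem-hyp}.

\section{Basic invariants and equations for Wintgen ideal submanifolds}

We use the light-cone model as in \cite{Wang}. Points of $\SS^n$ are lightlike lines in $\R^{n+2}_1$, and $O(n+1,1)$ acts on them by M\"obius transformations. The inner product is extended complex bilinearly. We write $|\xi|^2=\<\xi,\bar\xi\>$ when $\xi$ lies in the complexification of a spacelike subspace. Manifolds are smooth and connected.

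For $0\ne c\in\R^{n+2}_1$, let $\Omega$ be a component of $\{[Y]\in\SS^n:\<Y,c\>\ne0\}$. The metric $\<dY,dY\>/\<Y,c\>^2$ on $\Omega$ is complete and has constant curvature $-\<c,c\>$. In this way we regard the three space forms as the whole sphere, a punctured sphere and a round ball. In each case the metric is bounded below by a positive multiple of the round metric.

Let $x:M^m\to\SS^n$ be an immersion and $Y=(1,x)$. If $H^r$ are the components of the mean curvature vector, the vectors $\xi_r=(H^r,n_r+H^rx)$ span a spacelike bundle $\N$ of rank $p$, which represents the \emph{mean curvature sphere}. They satisfy
\[
\<\xi_r,Y\>=\<\xi_r,dY\>=0,\qquad \<d\xi_r,dY\>=-II^\circ\cdot n_r .
\]
Replacing $\xi_r$ by $\xi_r+tY$ adds $t\<dY,dY\>$ to the last form. So $\N$ is the only spacelike bundle of rank $p$, orthogonal to $Y$ and $dY$, for which these forms are trace-free. Any lift $Y$ may be used in this characterization. In particular, $x$ is minimal in the space form given by $c$ exactly when $c\perp\N$.

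For $\xi=(\xi_1-i\xi_2)/\sqrt2$, equation \eqref{eq-def} gives
\begin{equation}\label{eq-square}
\<d\xi,dY\>=\frac{i\mu_0}{\sqrt2}(\theta_1+i\theta_2)^2 .
\end{equation}
Hence $x$ is Wintgen ideal if and only if the following holds at each point.

\medskip
\noindent $(*)$ \emph{There is a nonzero isotropic $\xi\in\N\otimes\C$ such that $\<d\xi,dY\>$ is the square of an isotropic covector, and $\<dw,dY\>=0$ for all $w$ in $W=\N\cap\{\xi,\bar\xi\}^\perp$.}

\medskip
Near a non-umbilic point $II^\circ$ has an image of constant rank two. So $W$ is a smooth bundle, and the line $\C\xi$ is smooth and unique up to conjugation. We take $|\xi|=1$.

The next proposition is essentially contained in \cite{MX}. We include a short proof, which needs no genericity assumption.

\begin{proposition}\label{prop-structure}
Near a non-umbilic point of a Wintgen ideal submanifold there is an orthogonal splitting
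\[
\R^{n+2}_1=V\oplus\Span\{\mathrm{Re}\,\eta,\mathrm{Im}\,\eta\}\oplus\N ,
\]
where $\eta$ is isotropic, $|\eta|=1$, and $V$ is Lorentzian of rank $m$ and contains $Y$. Moreover:

(1) There are 1-forms $\o,\theta,\theta'$ with $\o\wedge\bar\o\ne0$, and sections $\zeta$ of $V\otimes\C$ and $\nu$ of $W\otimes\C$, such that
\begin{equation}\label{eq-structure}
d\xi=\theta\xi+\o\eta+\bar\o\nu,\qquad
d\eta=\theta'\eta+\o\zeta-\bar\o\xi,\qquad dW\subset\N .
\end{equation}

(2) The equation $\o=0$ defines a foliation of codimension two, along which $V,W,\C\xi,\C\eta$ are constant. If $\xi$ and $\eta$ are chosen constant along the leaves, then $\o,\zeta,\nu$ descend to the local leaf space $\Sigma$. This is a Riemann surface on which $\o$ has type $(1,0)$.

(3) For $Y=(1,x)$ and the round metric we have
\begin{equation}\label{eq-norm}
|II^\circ|\cdot|\<\zeta,Y\>|=\sqrt2 .
\end{equation}
\end{proposition}

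\begin{proof}
Put $\mathcal T=\Span\{Y,dY\}$. The differential of a section of $\N$ is orthogonal to $Y$, so it takes values in $\mathcal T\oplus\N$. Write $\<d\xi,dY\>=\varphi^2$, and choose $\eta_0\in\mathcal T\otimes\C$ with $\<\eta_0,dY\>=\varphi$. It is isotropic because $\varphi$ is. For real sections $w$ of $W$, condition $(*)$ gives
\[
d\xi=\varphi\eta_0+\gamma Y+\theta\xi+\beta,\qquad
dw\equiv\gamma_wY-\<\beta,w\>\bar\xi-\<\bar\beta,w\>\xi\pmod W ,
\]
where $\gamma,\theta,\gamma_w$ are 1-forms and $\beta$ takes values in $W\otimes\C$.

Pairing $d(d\xi)=0$ with $\eta_0$ yields $\gamma\wedge\varphi=0$. Hence $\varphi\eta_0+\gamma Y=\o\eta$ for a unit isotropic $\eta\in\mathcal T\otimes\C$. Both $\o$ and $\<\eta,dY\>$ are nonzero multiples of $\varphi$. Let $V$ be the orthogonal complement of $\N$, $\eta$ and $\bar\eta$.

Since $m\ge3$, there is a unit vector field $t$ in $V\cap Y^\perp$. Pairing $d(dw)=0$ with $t$ and with $\eta$, we get
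\[
\gamma_w\wedge\<dY,t\>=0,\qquad \gamma_w\wedge\<dY,\eta\>=\<\beta,w\>\wedge\bar\o .
\]
The forms $\o,\bar\o,\<dY,t\>$ are linearly independent. The first equation makes $\gamma_w$ a multiple of $\<dY,t\>$, and the second gives $\gamma_w\wedge\o\wedge\bar\o=0$. So $\gamma_w=0$, and then $\beta=\bar\o\nu$.

By orthogonality, $d\eta=\theta'\eta+\psi-\bar\o\xi$ with $\psi$ valued in $V\otimes\C$. The components of $d(d\xi)=0$ along $V$ and $\eta$ are
\[
\o\wedge\psi=0,\qquad d\o=(\theta-\theta')\wedge\o .
\]
The first proves (1). The second shows that $\o=0$ is integrable, and the rest of (2) is read off from \eqref{eq-structure}.

Finally, $\<\eta,dY\>=-\<d\eta,Y\>=-\<\zeta,Y\>\o$. Therefore $\<\zeta,Y\>\neq0$ and
\[
\<d\xi,dY\>=\o\,\<\eta,dY\>=-\<\eta,dY\>^2/\<\zeta,Y\>.
\]
The covector $\<\eta,dY\>$ has norm one. Comparing with \eqref{eq-square} and using $|II^\circ|=2|\mu_0|$ gives (3).
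\end{proof}

The only choices made were the phases of $\xi$ and $\eta$ and the interchange of $\xi$ with $\bar\xi$. So $\zeta$ is well defined up to a unimodular factor and conjugation. Since $\xi$ depends on the 2-jet of $x$, the vector $\zeta$ and the invariant $\delta$ depend on the 4-jet.

The lightlike lines of $V$ form a bundle of $(m-2)$-spheres over $\Sigma$. Its tautological map to $\SS^n$ is called the \emph{envelope}. This bundle has dimension $m$, and the immersion $x$ factors through it. So locally $x$ is an open piece of its envelope.

\section{The envelope of a holomorphic curve in a loop group}

With $V_0,W_0,e_1,e_2$ as in the introduction, put
\[
E_0=V_0\otimes\C,\qquad E_1=\Span_\C\{e_1,e_2\},\qquad E_2=W_0\otimes\C,\qquad E_3=\overline{E_1},
\]
with indices modulo $4$. The map $\tau$ which equals $i^j$ on $E_j$ belongs to $O(n+1,1)$. Let $K$ and $K^\C$ be its centralizers in $O(n+1,1)$ and in the complex orthogonal group. The complex orthogonal Lie algebra is the sum of the spaces $\mathfrak g_j$ of elements which map each $E_l$ to $E_{l+j}$. We have
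\[
\overline{\mathfrak g_j}=\mathfrak g_{-j},\qquad \mathfrak g_{-1}=(E_3\wedge E_0)\oplus(E_1\wedge E_2).
\]

Let $\mathcal H$ be the Hilbert space of matrix valued loops of Sobolev class $H^1$ on the circle $|\lambda|=1$. We scale its inner product $(\cdot\,,\cdot)$ so that $\|gg'\|\le\|g\|\|g'\|$. The complex orthogonal loops $g\in\mathcal H$ with $g(i\lambda)=\tau g(\lambda)\tau^{-1}$ form a Banach Lie group $\Lambda$. Its Lie algebra consists of the series $\sum\lambda^jZ_j$ in $\mathcal H$ with $Z_j\in\mathfrak g_j$. We need three subgroups:
\begin{itemize}
\item $\Lambda_\R$, the real loops;
\item $\Lambda^+$, the loops with no negative powers of $\lambda$;
\item $\Lambda^-$, the loops with no positive powers of $\lambda$ and with constant term $I$.
\end{itemize}
Comparing Fourier coefficients gives
\begin{equation}\label{eq-intersect}
\Lambda_\R\cap\Lambda^+=K,\qquad \Lambda^-\cap\Lambda^+=\{I\}.
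\end{equation}

\begin{lemma}\label{lem-split}
There is $\varepsilon_0>0$ such that each $g\in\Lambda$ with $\|g-I\|<\varepsilon_0$ can be written as
\[
g=FB=g_-g_+,\qquad F\in\Lambda_\R,\quad g_-\in\Lambda^-,\quad B,g_+\in\Lambda^+ .
\]
The factors are real analytic functions of $g$, and they equal $I$ when $g=I$.
\end{lemma}

\begin{proof}
The Lie algebra of $\Lambda$ is the direct sum of those of $\Lambda^-$ and $\Lambda^+$. It is also the direct sum of the Lie algebra of $\Lambda_\R$ and the closed real subspace of series $\sum_{j\ge0}\lambda^jZ_j$ with $\bar Z_0=-Z_0$. In each case apply the inverse function theorem to $(Z,Z')\mapsto\exp Z\exp Z'$.
\end{proof}

We shall need more general data than in \eqref{eq-W}. For $s=(s_1,s_2)\in\C^2$ define
\[
\sigma_s=s_1\bar e_1+s_2\bar e_2\in E_3,\qquad \xi_s=s_2e_1-s_1e_2\in E_1 .
\]
Note that $\<\sigma_s,\xi_s\>=0$. Let $s,u,v$ be holomorphic maps from a disc $D$ centered at $0$ to $\C^2\setminus\{0\}$, $E_0$ and $E_2$. Put
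\begin{equation}\label{eq-potential}
X=\sigma_s\wedge u+\xi_s\wedge v\in\mathfrak g_{-1},\qquad \Phi_z=\lambda^{-1}\Phi X,\qquad\Phi(0)=I .
\end{equation}
Then $\Phi$ is a holomorphic curve in $\Lambda^-$, and \eqref{eq-W} is the case $s=(1,z)$. Assume $\|\Phi-I\|<\varepsilon_0$ on $D$, and write $\Phi=FB$ by Lemma~\ref{lem-split}. Set
\[
f=F|_{\lambda=1}\in O(n+1,1),\qquad b=B|_{\lambda=0}\in K^\C,\qquad h(z,y)=\<b(z)u(z),y\>.
\]
We represent points of $\SS_0$ by lightlike vectors $y\in V_0$ with time coordinate $1$, and define
\[
Y=f(z)y,\qquad \hat x=[Y]:D\times\SS_0\to\SS^n .
\]
This is the envelope of the bundle $V=fV_0$. By \eqref{eq-intersect}, any other splitting of $\Phi$ in $\Lambda_\R\cdot\Lambda^+$ gives the same bundle.

\begin{theorem}\label{thm-envelope}
For the map $\hat x$ we have:

(1) It is an immersion exactly where $h\ne0$, and
\begin{equation}\label{eq-metric}
\<dY,dY\>\ \ge\ 2\,|h|^2\,|b\sigma_s|^2\,|dz|^2 .
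\end{equation}

(2) Where $h\neq0$ it is Wintgen ideal. Its umbilic points are those at which $s_1s_2'-s_2s_1'=0$.

(3) At non-umbilic points, the objects of Proposition~\ref{prop-structure} can be taken to be $V=fV_0$, $W=fW_0$ and nonzero multiples
\[
\xi\parallel fb\,\xi_s,\qquad \bar\eta\parallel fb\,\sigma_s,\qquad \zeta\parallel fb\,u,\qquad \o\parallel dz .
\]
\end{theorem}

\begin{proof}
Write $B=(I+\lambda B_1+\cdots)b$ with $B_1\in\mathfrak g_1$, and put $Q=bXb^{-1}$. The form
\[
F^{-1}dF=\lambda^{-1}BXB^{-1}dz-dB\,B^{-1}
\]
contains no power of $\lambda$ below $\lambda^{-1}$, and it is real. Hence
\begin{equation}\label{eq-MC}
F^{-1}dF=\lambda^{-1}Q\,dz+\alpha_0+\lambda\bar Q\,d\bar z,\qquad
\alpha_0=[B_1,Q]\,dz-db\,b^{-1},
\end{equation}
where $\alpha_0$ is real and takes values in $\mathfrak g_0$. Since $Q=b\sigma_s\wedge bu+b\xi_s\wedge bv$, we have
\begin{equation}\label{eq-Q}
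Qy=-h\,b\sigma_s\quad(y\in V_0),\qquad Q\,b\xi_s=0,\qquad QE_2\subset\C\, b\xi_s .
\end{equation}

Put $\sigma=fb\sigma_s$, $\xi=fb\xi_s$ and $W=fW_0$; in this proof $\xi$ is not normalized. By \eqref{eq-MC} and \eqref{eq-Q},
\begin{equation}\label{eq-dY}
dY=f(dy+\alpha_0y)-h\,\sigma\,dz-\bar h\,\bar\sigma\,d\bar z .
\end{equation}
The first term lies in $V\cap Y^\perp$, where the inner product is nonnegative. On vectors tangent to $\SS_0$ it spans this space modulo $Y$. The other two terms are orthogonal to $V$, and $\sigma$ is isotropic. This proves (1).

Now let $h\ne0$. The covector $\<\bar\sigma,dY\>=-h|\sigma|^2dz$ is dual to the isotropic tangent vector $\bar\sigma$, so $dz$ is isotropic. The bundle
\[
\N'=\Span\{\mathrm{Re}\,\xi,\mathrm{Im}\,\xi\}\oplus W
\]
is spacelike of rank $p$, and it is orthogonal to $Y$ and $dY$. By \eqref{eq-Q}, $dW\subset\N'$. Hence $\<dw,dY\>=0$ for all sections $w$ of $W$.

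To compute $d\xi$, observe that $\bar Q\,b\xi_s$ and $B_1b\xi_s$ lie in $E_2$. Thus $[B_1,Q]b\xi_s=-QB_1b\xi_s$ is a multiple of $b\xi_s$, and \eqref{eq-MC} gives
\begin{equation}\label{eq-dxi}
d\xi\equiv fb\,\xi_{s'}\,dz\pmod{\xi,\ W\otimes\C}.
\end{equation}
Combining this with \eqref{eq-dY}, we obtain
\begin{equation}\label{eq-hopf}
\<d\xi,dY\>=-h\<\xi_{s'},\sigma_s\>\,dz^2=-h\,(s_1s_2'-s_2s_1')\,dz^2 .
\end{equation}
This form is trace-free. So $\N'=\N$ and $(*)$ holds, which proves (2).

For (3), note that $fE_1=\C\xi\oplus\C\bar\sigma$. By \eqref{eq-dxi} the component of $d\xi$ orthogonal to $\N$ is a multiple of $\bar\sigma\,dz$. By \eqref{eq-MC} the $V$-component of $d\bar\sigma$ is $|\sigma|^2fbu\,dz$.
\end{proof}

When $s=(1,z)$, the formulas above give at $z=0$ the values $\xi=-e_2$, $\eta=e_1$, $\o=dz$ and $\zeta=u(0)$, as stated in the introduction.

\begin{remark}
If $p=2$, then $W=0$, and \eqref{eq-dxi} says that $[\xi]$ is a holomorphic 1-isotropic curve in the quadric. This is the description of \cite{LMWX}. For $p>2$ and $v\not\equiv0$ the curve $[\xi]$ is no longer holomorphic, and $\Phi$ takes over its role.
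\end{remark}

\section{Wintgen ideal submanifolds correspond to free holomorphic data}

By \emph{data} we mean a triple $(u,v,[y])$, where $u,v$ are holomorphic germs at $0$ with values in $E_0,E_2$, and $[y]\in\SS_0$ satisfies $\<u(0),y\>\ne0$. The \emph{conjugate} data are $(\overline{u(\bar z)},\overline{v(\bar z)},[y])$. To given data we attach the germ at $(0,[y])$ of the map $\hat x$ with $s=(1,z)$. The following theorem is the precise form of Theorem~\ref{thm-local}.

\begin{theorem}\label{thm-class}
(1) All data define umbilic-free germs of Wintgen ideal submanifolds.

(2) Every umbilic-free germ of a Wintgen ideal submanifold $M^m\to\SS^n$ is M\"obius equivalent to one of these. In particular it is real analytic.

(3) The data $(u,v,[y])$ and $(\tilde u,\tilde v,[\tilde y])$ define M\"obius equivalent germs if and only if, possibly after conjugating one of them, there are $T\in O(V_0)$, $T'\in O(W_0)$ and unimodular numbers $a_1,a_2$ with
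\begin{equation}\label{eq-action}
\tilde u\Big(\frac{a_1}{a_2}z\Big)=\frac{a_2}{a_1^2}\,Tu(z),\qquad
\tilde v\Big(\frac{a_1}{a_2}z\Big)=\frac{a_2^2}{a_1}\,T'v(z),\qquad [\tilde y]=[Ty].
\end{equation}
\end{theorem}

\begin{proof}
Part (1) follows from Theorem~\ref{thm-envelope}, since $h(0,y)=\<u(0),y\>$.

To prove (2), take a coordinate $z$ on the leaf space $\Sigma$ centered at the given leaf. Choose a frame $f:\Sigma\to O(n+1,1)$ with
\[
fV_0=V,\qquad fW_0=W,\qquad fe_1=\eta,\qquad fe_2=\xi .
\]
After a M\"obius transformation we have $f(0)=I$. By \eqref{eq-structure}, the form $f^{-1}df$ has no component in $\mathfrak g_2$. It equals $Q\,dz+\alpha_0+\bar Q\,d\bar z$, where $\alpha_0$ takes values in $\mathfrak g_0$ and
\[
Q\,dz=\o\,\big(\bar e_1\wedge f^{-1}\zeta+e_2\wedge f^{-1}\bar\nu\big).
\]
The components of the Maurer--Cartan equation in $\mathfrak g_{-1},\mathfrak g_0,\mathfrak g_1$ vanish separately, and $dz\wedge dz=0$. Hence
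\[
\alpha_\lambda=\lambda^{-1}Q\,dz+\alpha_0+\lambda\bar Q\,d\bar z
\]
satisfies the Maurer--Cartan equation for all $\lambda$. Integrate it to $F:\Sigma\to\Lambda_\R$ with $F(0)=I$; then $F|_{\lambda=1}=f$.

Near $z=0$, Lemma~\ref{lem-split} gives $F=\Phi B^{-1}$ with $\Phi\in\Lambda^-$ and $B\in\Lambda^+$. In the identity
\[
\Phi^{-1}d\Phi=B^{-1}\alpha_\lambda B+B^{-1}dB ,
\]
the left side contains only negative powers of $\lambda$, and the right side contains no power below $\lambda^{-1}$. So both sides equal $\lambda^{-1}X\,dz$, where $X=b^{-1}Qb$ and $b=B|_{\lambda=0}$. In particular $\Phi$ and $X$ are holomorphic in $z$.

The component of $X$ in $E_3\wedge E_0$ is holomorphic. It is a product of $b^{-1}\bar e_1$ with a vector, and at $z=0$ it is a nonzero multiple of $\bar e_1\wedge\zeta$. Therefore it equals $\sigma_s\wedge u$, where $s=(1,\chi)$, the maps $\chi$ and $u$ are holomorphic, and $\chi(0)=0$. The vector $b^{-1}e_2\in E_1$ is orthogonal to $b^{-1}\bar e_1$, so it is parallel to $\xi_s$. Hence the other component of $X$ is $\xi_s\wedge v$ with $v$ holomorphic.

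Thus $\Phi=FB$ solves \eqref{eq-potential}, and $x$ is an open piece of the envelope of $V=fV_0$. By Theorem~\ref{thm-envelope}(2), $\chi'(0)\ne0$. Taking $\chi$ as the new coordinate proves (2).

For (3) we first consider conjugation. Let $R\in O(n+1,1)$ fix $V_0\oplus W_0$ and interchange $e_j$ with $\bar e_j$. Since $R\tau R^{-1}=\tau^{-1}$, the map
\[
g(\lambda)\mapsto R\,\overline{g(\bar\lambda)}\,R^{-1}
\]
is an automorphism of $\Lambda$ which preserves $\Lambda_\R$ and $\Lambda^\pm$. It sends $\Phi(z)$ to the solution for the conjugate data, evaluated at $\bar z$. So the conjugate data define the image of the original germ under $R$, with $\xi,\eta$ replaced by their conjugates.

Next let $g_0\in K$ act by $T$ on $V_0$, by $T'$ on $W_0$, and by $e_j\mapsto a_je_j$. With $\tilde z=a_1z/a_2$ we have
\[
g_0\,\sigma_{(1,z)}=a_1^{-1}\sigma_{(1,\tilde z)},\qquad g_0\,\xi_{(1,z)}=a_2\,\xi_{(1,\tilde z)} .
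\]
So the first two equations of \eqref{eq-action} say that $\tilde X(\tilde z)\,d\tilde z=g_0X(z)g_0^{-1}dz$. If \eqref{eq-action} holds, then $\tilde\Phi=g_0\Phi g_0^{-1}$. Hence $\tilde V=g_0V$, and the germs are equivalent.

Conversely, let $g_0\in O(n+1,1)$ carry one germ to the other. After conjugating one triple if necessary, it carries $V,W,\C\xi,\C\eta$ to the corresponding bundles, over a biholomorphism $\tilde z=\phi(z)$ with $\phi(0)=0$. Evaluating at $z=0$ shows that $g_0$ has the form just considered and that $[\tilde y]=[Ty]$.

Moreover $\tilde f\circ\phi=g_0fg$ for a map $g$ into $K$. Since $K$ preserves the grading, \eqref{eq-MC} shows that $\tilde F\circ\phi$ and $g_0Fg$ have the same Maurer--Cartan form. Both equal $I$ at $0$, so they coincide. Therefore the elements $\tilde\Phi\circ\phi$ and $g_0\Phi g_0^{-1}$ of $\Lambda^-$ differ by a right factor in $\Lambda^+$, and by \eqref{eq-intersect} they are equal. It follows that $\tilde X(\phi)\phi'=g_0Xg_0^{-1}$. Comparing the components in $E_3\wedge E_0$ gives $\phi=a_1z/a_2$, and \eqref{eq-action} follows.
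\end{proof}

\section{Focal points obstruct completeness}

For a non-umbilic point $q$, let $S_q\subset\SS^n$ be the $(m-2)$-sphere of lightlike lines in $V(q)$. It contains the image of the leaf through $q$. We call $[y]\in S_q$ a \emph{focal point} of $q$ if $\<\zeta,y\>=0$. By Theorem~\ref{thm-envelope}, these are the singular points of the envelope on this sphere.

\begin{lemma}\label{lem-focal}
The point $q$ has no focal point if and only if $\delta(q)>0$, or $m=3$ and $\delta(q)<0$.
\end{lemma}

\begin{proof}
Let $L=\Span\{\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta\}\subset V$. The focal points are the lightlike lines in $L^\perp\subset V$. The Gram matrix of $\mathrm{Re}\,\zeta,\mathrm{Im}\,\zeta$ has eigenvalues $\frac12(\<\zeta,\bar\zeta\>\pm|\<\zeta,\zeta\>|)$, and the smaller one is $-\delta/2$.

If $\delta>0$, then $L$ contains a timelike vector, so $L^\perp$ is spacelike. If $\delta<0$, then $L$ is a spacelike plane. In this case $L^\perp$ is Lorentzian of dimension $m-2$, and it contains a lightlike line exactly when $m\ge4$. If $\delta=0$, then $L$ is either degenerate or spacelike of dimension at most one. In both cases $L^\perp$ contains a lightlike line.
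\end{proof}

\begin{proposition}\label{prop-obstruction}
Let $x:M^m\to\Omega$ be a complete Wintgen ideal submanifold of a space form $\Omega\subset\SS^n$, and let $q$ be a non-umbilic point. Then no focal point of $q$ lies in $\Omega$.
\end{proposition}

\begin{proof}
Consider the leaf through $q$ in the open set of non-umbilic points. Along it the space $V$ and the function $|\<\zeta,\cdot\>|$ on $V$ are constant, and $x$ maps the leaf to $S_q$ by a local diffeomorphism.

The set $S_q\cap\Omega$ is connected. Let $\gamma:[0,1]\to S_q\cap\Omega$ be any smooth path starting at $x(q)$, and suppose that it has been lifted to the leaf on $[0,t_1)$. The lift has finite length, so by completeness it converges to a point $q_1\in M$. By \eqref{eq-norm}, along the lift
\[
|II^\circ|=\frac{\sqrt2}{|\<\zeta(q),(1,\gamma(t))\>|},
\]
which is bounded below by a positive constant. Hence $q_1$ is not umbilic. In a foliation chart at $q_1$, the end of the lift lies in the plaque through $q_1$. So $q_1$ belongs to the leaf and the lift can be continued.

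Thus the whole path lifts. Applying \eqref{eq-norm} at its endpoint shows that $\gamma(1)$ is not a focal point.
\end{proof}

\section{The construction of complete Wintgen ideal submanifolds}

We now show that focal points are the only obstruction. The idea is to keep $u$ and $v$ fixed and to change only $s$. The potential $X$ is linear in $s$, so all these changes produce Wintgen ideal submanifolds. As long as $\Phi$ stays close to $I$, the function $h$ stays close to $\<u(0),y\>$ and no new singular points appear. By \eqref{eq-metric} it is then enough to make the metric $|s|^2|dz|^2$ complete.

\begin{lemma}\label{lem-CY}
Let $D$ be a disc centered at $0$. Let $A:\bar D\to\mathrm{Hom}(\C^2,\mathcal H)$ and $s^0:\bar D\to\C^2\setminus\{0\}$ be holomorphic on a neighborhood of $\bar D$. For a holomorphic map $s$ into $\C^2$, let $\Phi_s$ be the solution of
\[
\Phi_s'=\Phi_s\cdot(As),\qquad\Phi_s(0)=I.
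\]
Then for every $0<\varepsilon\le1$ and $k\ge1$ there is a holomorphic $s:D\to\C^2\setminus\{0\}$ such that $s=s^0+O(z^k)$, $\|\Phi_s-\Phi_{s^0}\|\le\varepsilon$ on $D$, and the metric $|s|^2|dz|^2$ is complete.
\end{lemma}

\begin{proof}
After rescaling, $D$ is the unit disc. Call $s$ \emph{admissible} if it is holomorphic near $\bar D$, has no zero on $\bar D$, and satisfies $s=s^0+O(z^k)$. Put
\[
\mathcal E(s)=\max_{\bar D}\|\Phi_s-\Phi_{s^0}\|^2 .
\]
By the maximum principle, this maximum is attained on $|z|=1$.

\medskip
\textbf{Claim}: There is a constant $C$, depending only on $A$ and $s^0$, with the following property. Let $s$ be admissible with $\mathcal E(s)\le1$, and let $0<\kappa\le1$, $0<r<1$ and $\varepsilon'>0$. Then there are an admissible $\tilde s$ and an integer $N$ with $1-2/N>r$ such that

(i) $|\tilde s-s|<\varepsilon'$ for $|z|\le r$;

(ii) $\mathcal E(\tilde s)<\mathcal E(s)+C\kappa^2$;

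(iii) $|\tilde s|>\kappa N/20$ on the annulus $1-2/N\le|z|\le1-1/N$.

\medskip
To prove this, put $G=\Phi_s-\Phi_{s^0}$. For $|z|=1$ consider the complex linear form
\[
\ell_z(t)=\big(\Phi_s(z)\cdot A(z)t,\ G(z)\big),\qquad t\in\C^2 .
\]
The loop $z\mapsto\ell_z$ lies in a space of real dimension four, so it can be approximated by a nowhere vanishing smooth loop $(\ell_1,\ell_2)$. The vector $\frac34(\ell_2,-\ell_1)/|(\ell_1,\ell_2)|$ is then almost in the kernel of $\ell_z$. Approximate it by a Laurent polynomial and multiply by a power of $z$. We obtain a polynomial map $t(z)$ with
\begin{equation}\label{eq-t}
\tfrac12<|t(z)|<1,\qquad |\ell_z(t(z))|<\kappa\qquad\text{for }|z|=1 .
\end{equation}
For large $N$ define
\[
\tilde s=s+\kappa Nz^{N-1}t .
\]
Then (i) holds and $\tilde s=s^0+O(z^k)$. On the annulus in (iii) we have $|t|>1/2$ and $|z|^{N-1}\ge(1-2/N)^{N-1}$, which tends to $e^{-2}$. Since $e^{-2}/2>1/20$ and $s$ is bounded, (iii) holds for large $N$.

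For (ii), put $Z(z)=A(z)t(z)$ and $U=\exp(\kappa z^NZ)$. On $\bar D$, with constants independent of $N$,
\[
U^{\pm1}=I+O(|z|^N),\qquad U^{-1}U'=\kappa Nz^{N-1}Z+O(|z|^N).
\]
In the equation for $\Psi=\Phi_{\tilde s}U^{-1}$ the large terms therefore cancel:
\[
\Psi'=\Psi\,U\big(A\tilde s-U^{-1}U'\big)U^{-1}=\Psi\big(As+O(|z|^N)\big),\qquad\Psi(0)=I.
\]
Since $\int_0^1\rho^Nd\rho=1/(N+1)$, Gronwall's inequality along the radii gives $\Psi=\Phi_s+O(1/N)$ uniformly on $\bar D$. Consequently, on $|z|=1$,
\[
\Phi_{\tilde s}-\Phi_{s^0}=G+\kappa z^N\Phi_sZ+\Phi_s\big(U-I-\kappa z^NZ\big)+O(1/N).
\]
Here $\|G\|\le1$, $\|\Phi_s\|\le1+\max\|\Phi_{s^0}\|$ and $\|Z\|\le\max\|A\|$. So the second and third terms have norms at most $C_1\kappa$ and $C_1\kappa^2$, where $C_1$ depends only on $A$ and $s^0$. By \eqref{eq-t}, the inner product of the first two terms has modulus less than $\kappa^2$. Expanding the squared norm and taking $N$ large proves (ii).

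It remains to remove the zeros of $\tilde s$. The set $\{-z^{-k}\tilde s(z):0<|z|\le1\}$ has measure zero in $\C^2$. Choose $\beta$ outside it, and replace $\tilde s$ by $\tilde s+z^k\beta$. The new map has no zero on $\bar D$. If $\beta$ is small, the strict inequalities (i)--(iii) persist. This proves the Claim.

\medskip
Choose $0<\kappa_j\le1$ with $C\sum\kappa_j^2\le\varepsilon^2$ and $\sum\kappa_j=\infty$. Starting from $s^0$, apply the Claim repeatedly to get admissible maps $s^j$ and annuli $\mathcal A_j$. At step $j$ use $\kappa=\kappa_j$, and take $r=r_j>1-1/j$ so that $r_j>r_{j-1}$ and the disc $|z|\le r_j$ contains the earlier annuli. Take $\varepsilon'$ so small that
\[
|s^j-s^{j-1}|\le2^{-j-2}|s^{j-1}|\qquad\text{for }|z|\le r_j .
\]
By (ii), $\mathcal E(s^j)\le\varepsilon^2\le1$ for all $j$, so the process continues.

The maps $s^j$ converge locally uniformly on $D$ to a holomorphic map $s=s^0+O(z^k)$, and $\|\Phi_s-\Phi_{s^0}\|\le\varepsilon$. On $|z|\le r_{j+1}$ we have $|s|\ge\frac12|s^j|$. So $s$ has no zero, and by (iii) any path crossing $\mathcal A_j$ has length at least $\kappa_j/40$ in the metric $|s|^2|dz|^2$. A divergent path crosses all but finitely many of these disjoint annuli, so it has infinite length.
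\end{proof}

\begin{theorem}\label{thm-construct}
Let $x:M^m\to\Omega$ be a Wintgen ideal submanifold of a space form $\Omega\subset\SS^n$. Let $q$ be a non-umbilic point which has no focal point in the closure $\bar\Omega$. Then for every $k$ there are complete Wintgen ideal submanifolds of $\Omega$ which have contact of order $k$ with $x$ at $q$ and converge smoothly to $x$ on a fixed neighborhood of $q$.

If $\Omega=\SS^n$, they are immersions of $D\times\SS_0$ for a fixed disc $D$, and they converge uniformly to the envelope of $x$.
\end{theorem}

\begin{proof}
We may assume $k\ge2$. By Theorem~\ref{thm-class}, after a M\"obius transformation $x$ is given near $q$ by $s^0=(1,z)$ and some $u,v$. Then $S_q=\SS_0$. Choose an open neighborhood $O$ of $\SS_0\cap\bar\Omega$ in $\SS_0$ and a constant $c_0>0$ such that $|\<u(0),y\>|\ge2c_0$ on $O$. The set $\SS_0\setminus O$ is compact and disjoint from $\bar\Omega$.

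For $g\in\Lambda$ near $I$, split $g=FB$ and define $f,b$ as before. By continuity there are $0<\varepsilon_1<\min\{1,\varepsilon_0/2\}$ and a disc $D$ such that the following hold whenever $\|g-I\|\le2\varepsilon_1$ and $z\in\bar D$:
\begin{itemize}
\item $|\<bu(z),y\>|\ge c_0$ for $y\in O$;
\item $[fy]\notin\Omega$ for $y\in\SS_0\setminus O$;
\item $f$ and $b^{-1}$ are bounded by a fixed constant.
\end{itemize}
Define
\[
A(z)s=\lambda^{-1}\big(\sigma_s\wedge u(z)+\xi_s\wedge v(z)\big).
\]
Shrink $D$ so that $u,v$ are holomorphic near $\bar D$ and $\|\Phi_{s^0}-I\|\le\varepsilon_1$ on $\bar D$. For any $\varepsilon\le\varepsilon_1$, let $s$ be given by Lemma~\ref{lem-CY}. Then $\|\Phi_s-I\|\le2\varepsilon_1$, so the map $\hat x_s:D\times\SS_0\to\SS^n$ of Section~3 is defined.

Let $\tilde M$ be the component of $\hat x_s^{-1}(\Omega)$ which contains $(0,x(q))$. It lies in $D\times O$, where $|h|\ge c_0$. By Theorem~\ref{thm-envelope}, $\hat x_s$ is a Wintgen ideal immersion of $\tilde M$.

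The round metric pulls back to $\<dY,dY\>$ divided by the square of the time coordinate of $Y$, and this coordinate is bounded. So by \eqref{eq-metric} the metric induced on $\tilde M$ from $\Omega$ is at least $c_1|s|^2|dz|^2$ for some $c_1>0$. A path of finite length in $\tilde M$ therefore projects into a compact subset of $D$. Its image also stays in a compact subset of $\Omega$, because $\Omega$ is complete. Since $\SS_0$ is compact, the path stays in a compact subset of $\tilde M$. Hence $\tilde M$ is complete.

Finally, $s=s^0+O(z^k)$ implies $\Phi_s=\Phi_{s^0}+O(z^{k+1})$. By Lemma~\ref{lem-split}, the maps $\hat x_s$ and $\hat x_{s^0}$ have the same $k$-jet at every point of $\{0\}\times\SS_0$. As $\varepsilon\to0$, the holomorphic curves $\Phi_s$ converge uniformly to $\Phi_{s^0}$. Thus $\hat x_s\to\hat x_{s^0}$ uniformly on $D\times\SS_0$ and smoothly on compact subsets.
\end{proof}

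The function $s_1s_2'-s_2s_1'$ equals $1$ at $z=0$. So the umbilic points of these examples lie over a discrete subset of $D$.

\begin{remark}\label{rem-hyp}
For $\Omega=\SS^n$, the necessary condition of Proposition~\ref{prop-obstruction} and the sufficient condition of Theorem~\ref{thm-construct} coincide. For hyperbolic space they differ only when there is a focal point on the ideal boundary and none inside; we do not decide that case. For Euclidean space they differ only when $\infty$ is the sole focal point. We show in the next section that a complete submanifold is then minimal near $q$.
\end{remark}

\section{Relationship with minimal submanifolds in space forms}

We keep the notation of Section~3. For a constant real vector $c$ we have
\begin{equation}\label{eq-Xc}
Xc=-\<u,c\>\sigma_s\quad(c\in V_0),\qquad Xc=-\<v,c\>\xi_s\quad(c\in W_0).
\end{equation}

\begin{lemma}\label{lem-constant}
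Let $c$ be a real vector in $V_0$ or in $W_0$.

(1) If $Xc=O(z^k)$, then $f^{-1}c=bc+O(|z|^{k+1})$. If $Xc\equiv0$, then $f^{-1}c=bc$.

(2) The vector $c$ lies in $V=fV_0$, respectively in $W=fW_0$, for all $z$ if and only if $Xc\equiv0$.
\end{lemma}

\begin{proof}
If $Xc=O(z^k)$, then $\Phi c=c+O(|z|^{k+1})$ in the $H^1$ norm. Hence
\[
F^{-1}c=Bc+O(|z|^{k+1}).
\]
So the part of $F^{-1}c$ with negative powers of $\lambda$ is $O(|z|^{k+1})$. This loop is real, so the same holds for the part with positive powers. Its constant term is $bc+O(|z|^{k+1})$. Evaluating at $\lambda=1$ gives (1); all error terms vanish when $Xc\equiv0$.

Since $b$ preserves $E_0$ and $E_2$, this also proves one direction of (2). Conversely, suppose that $c'=f^{-1}c$ stays in $V_0$ or in $W_0$. The three terms of
\[
(dc'+\alpha_0c')+Qc'\,dz+\bar Qc'\,d\bar z=0
\]
lie in different spaces $E_j$, so each of them vanishes. By \eqref{eq-MC}, $Fc'$ is then constant, and it equals $c$. Thus $\Phi^{-1}c=B^{-1}c'$. The left side has no positive powers of $\lambda$ and has constant term $c$, while the right side has no negative powers. So $\Phi c=c$, and $Xc\equiv0$.
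\end{proof}

\begin{proposition}\label{prop-minimal}
Suppose that $s_1s_2'-s_2s_1'\not\equiv0$ and $u\not\equiv0$.

(1) Some open immersed piece of $\hat x$ is minimal in a space form given by a vector $c\ne0$ if and only if $c\in V_0$ and $\<u,c\>\equiv0$. In that case $\hat x$ is minimal wherever it is an immersion into that space form.

(2) Some open immersed piece of $\hat x$ lies in a hypersphere if and only if $\<v,c\>\equiv0$ for some real $0\ne c\in W_0$.
\end{proposition}

\begin{proof}
By \eqref{eq-Xc} and Lemma~\ref{lem-constant}, the conditions on $u$ and $v$ say that $c\in V$, respectively $c\in W$, for all $z$. The first implies $c\perp\N$, and the second implies $c\perp Y$. This proves sufficiency.

For necessity it is enough to show that $c\in V$, respectively $c\in W$, over an open subset of $D$, because $f$ is real analytic. So we may work at non-umbilic points.

If $c\perp\N$, differentiate $\<\xi,c\>=0$. By \eqref{eq-structure} we get $c\perp\eta$, so $c\in V$.

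If $c\perp Y$ on an open set, then $c$ is orthogonal to $V$ and to $dY$. Hence $c$ is a section of $\N$, and $\<dc,dY\>=0$. By \eqref{eq-hopf} it has no component along $\xi$ or $\bar\xi$, so $c\in W$.
\end{proof}

Together with Theorem~\ref{thm-class}, this gives a Weierstrass type representation for the minimal Wintgen ideal submanifolds of every codimension. One lets $u$ be an arbitrary holomorphic curve in $c^\perp\subset E_0$. The ambient space is spherical, Euclidean or hyperbolic according as $c$ is timelike, lightlike or spacelike.

\begin{proposition}\label{prop-infinity}
Let $x:M^m\to\R^n=\SS^n\setminus\{\infty\}$ be a complete Wintgen ideal submanifold. If $\infty$ is a focal point of a non-umbilic point $q$, then $x$ is minimal near $q$.
\end{proposition}

\begin{proof}
Represent $x$ near $q$ by data $(u,v,[y_1])$, and write $\infty=[c]$. By assumption $c\in V_0$ and $\<u(0),c\>=0$. We take $c$ in the same half of the light cone as $y_1$. By Proposition~\ref{prop-minimal} it suffices to show that $\<u,c\>\equiv0$.

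Suppose instead that $\<u,c\>=az^k+O(z^{k+1})$ with $a\ne0$ and $k\ge1$. Since $b$ is orthogonal, Lemma~\ref{lem-constant}(1) gives
\begin{equation}\label{eq-wind}
\<bu,f^{-1}c\>=az^k+O(|z|^{k+1}).
\end{equation}
So for small $z\ne0$, the point $\infty$ is not a focal point of the leaf over $z$. By Proposition~\ref{prop-obstruction} that leaf has no other focal point either. Thus for some $r>0$,
\begin{equation}\label{eq-nozero}
h(z,y)\ne0\qquad\text{for }0<|z|\le r\text{ and all lightlike }y\in V_0 .
\end{equation}

Let $y'(z)$ be the projection of $f^{-1}c$ to $V_0$. Since $bc\in E_0$, Lemma~\ref{lem-constant}(1) shows that $y'=f^{-1}c+O(|z|^{k+1})$. Hence also $\<y',y'\>=O(|z|^{k+1})$. Fix a lightlike $c'\in V_0$ with $\<c,c'\>\ne0$, and put
\[
y(z)=y'-\frac{\<y',y'\>}{2\<y',c'\>}\,c' .
\]
This is a lightlike vector of $V_0$, and $y(z)=f^{-1}c+O(|z|^{k+1})$. By \eqref{eq-wind}, for small $r$ the function $h(z,y(z))$ has winding number $k$ on the circle $|z|=r$.

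The loop $y(z)$, $|z|=r$, contracts to $y(0)=c$ in the light cone of $V_0$. Each half of this cone is connected, so the loop is homotopic to the constant $y_1$. By \eqref{eq-nozero}, $h(z,y_1)$ also has winding number $k$ on $|z|=r$. But $h(\cdot,y_1)$ has no zero in $|z|\le r$, by \eqref{eq-nozero} and $h(0,y_1)=\<u(0),y_1\>\ne0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-complete}]
If (1) holds, then $q$ has no focal point by Lemma~\ref{lem-focal}. Theorem~\ref{thm-construct} gives (2) and the convergence statement.

Assume (2), and let $\tilde x$ be a complete Wintgen ideal submanifold with contact of order $k\ge4$ at $q$. It is not umbilic there, and it has the same value of $\delta$ as $x$. In $\SS^n$ it has no focal point at $q$, by Proposition~\ref{prop-obstruction}.

In $\R^n$, the germ of $x$ is real analytic and not minimal, so its mean curvature vanishes at most to finite order at $q$. For large $k$, therefore, $\tilde x$ is not minimal near $q$ either. By Propositions~\ref{prop-obstruction} and~\ref{prop-infinity} it again has no focal point at $q$. In both cases Lemma~\ref{lem-focal} gives (1).
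\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-bounded}]
Choose orthonormal bases of $V_0$ and $W_0$, with the first vector of $V_0$ timelike, and take
\[
u=(1,z,\dots,z^{m-1}),\qquad v=(1,z,\dots,z^{p-3}).
\]
When $p=2$ there is no $v$. At $z=0$ we have $\delta=2$, so the proof of Theorem~\ref{thm-construct} gives a complete Wintgen ideal immersion $\hat x_s:D\times\SS_0\to\SS^n$ with these $u$ and $v$.

For small $D$ and $\varepsilon$ its image lies close to $\SS_0$, and so it misses an open ball. Stereographic projection from the center of that ball gives a bounded immersion into $\R^n$. It is complete, because the Euclidean metric dominates a multiple of the round one. The components of $u$ are linearly independent, and so are those of $v$. Proposition~\ref{prop-minimal} now gives the remaining assertions.
\end{proof}

\end{document}
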